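\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[Complete subvarieties of moduli spaces of isogenies]{On complete subvarieties of moduli spaces of isogenies in positive characteristic}
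\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest dimension of a complete subvariety of the Siegel moduli space in characteristic $p$ with arbitrary parahoric level structure, and of more general moduli spaces of $p$-power isogenies. It is always the dimension of the $p$-rank $0$ locus. For Iwahori level structure this number is $\floor{g^2/2}$, and all complete subvarieties of this dimension have $p$-rank $0$ if and only if $g$ is even.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $g\geq 1$. We write $\calA_{g,d}$ for the moduli space over $k$ of $g$-dimensional abelian varieties with a polarization of degree $d^2$, where $d$ is a power of $p$. We set $\calA_g=\calA_{g,1}$, and we write $\calA_I$ for the Siegel moduli space with Iwahori level structure. Section \ref{secnot} contains the precise definitions.

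The purpose of this paper is to find out how large a complete subvariety of $\calA_I$, or of any other moduli space of $p$-power isogenies, can be.

For $\calA_g$ the answer is classical. The $p$-rank $0$ locus is complete of dimension $g(g-1)/2$ by results of Oort \cite{Oort74} and Koblitz \cite{Koblitz}, and van der Geer shows in \cite[Corollary 1.7]{Geer} that no complete subvariety is larger. Oort has asked whether, for $g\geq 3$, this locus is the only complete subvariety of that dimension, see \cite[Section 14]{Oort01}. Over $\mathbb C$ there is none at all for $g\geq3$ by Keel and Sadun \cite{KS}, and the exact maximum over $\mathbb C$ is determined in \cite{GMST}.

In characteristic $0$ a level structure makes no difference to these questions, as it gives a finite cover. In characteristic $p$ the projection $\calA_I\to\calA_g$ has fibers of large dimension and van der Geer's bound fails: G\"ortz and Yu prove in \cite{GY} that the $p$-rank $0$ locus of $\calA_I$ has dimension $\floor{g^2/2}$. To our knowledge it has remained open what the correct bound is, both for $\calA_I$ and for general parahoric level structure. We answer this question for the following class of spaces.

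\begin{defn}\label{deflocal}
A proper morphism $\pi:\calM\to\calA_{g,d}$ is \emph{local at $p$} if, for every algebraically closed field $K\supset k$, the dimension of the fiber over a point $(A,\lambda,\eta)\in\calA_{g,d}(K)$ depends only on the isomorphism class of $(A[p^\infty],\lambda)$. Here $\dim\emptyset=-\infty$.
\end{defn}

The Siegel moduli spaces with parahoric level structure, the closures of their Kottwitz-Rapoport strata and the $p$-power Hecke correspondences are all of this kind, see Section \ref{secexamples}. We write $\calM^{(f)}$ for the locus of $p$-rank $f$ in $\calM$.

\begin{thm}[Section \ref{secmain}]\label{thmmain}
Let $\pi:\calM\to\calA_{g,d}$ be local at $p$, and let $Y\subset\calM$ be a complete subvariety of generic $p$-rank $f$. Then
\begin{equation*}
\dim Y\leq\dim\calM^{(f)}-f\qquad\text{and}\qquad\dim Y\leq\dim\calM^{(0)}.
\end{equation*}
In particular the largest dimension of a complete subvariety of $\calM$ is $\dim\calM^{(0)}$.
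\end{thm}

For Iwahori level structure we can make this explicit, and we can also decide the analogue of Oort's question. The answer depends on the parity of $g$.

\begin{thm}[Section \ref{seciwahori}]\label{thmiwahori}
\begin{enumerate}
\item A complete subvariety of $\calA_I$ of generic $p$-rank $f$ has dimension at most $\floor{(g^2-f)/2}$. The largest dimension of a complete subvariety of $\calA_I$ is $\floor{g^2/2}$.
\item If $g$ is even, every complete subvariety of dimension $g^2/2$ is an irreducible component of $\calA_I^{(0)}$.
\item If $g$ is odd, every complete subvariety of dimension $(g^2-1)/2$ has generic $p$-rank $0$ or $1$, and both cases occur.
\end{enumerate}
\end{thm}

The first few values are as follows.
\begin{center}
\begin{tabular}{|l|cccccc|}
\hline
$g$&1&2&3&4&5&6\\
\hline\hline
$\dim\calA_g=\dim\calA_I$&1&3&6&10&15&21\\
\hline
maximum for $\calA_g$&0&1&3&6&10&15\\
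\hline
maximum for $\calA_I$&0&2&4&8&12&18\\
\hline
\end{tabular}
\end{center}

The same number bounds complete families of isogenies of arbitrarily large degree.

\begin{cor}[Section \ref{sechecke}]\label{corhecke}
Let $\calI_m$ be the moduli space of isogenies $\varphi:B\to A$ of principally polarized abelian varieties with $\varphi^*\lambda_A=p^m\lambda_B$. Every complete subvariety of $\calI_m$ has dimension at most $\floor{g^2/2}$, and this bound is attained for all sufficiently large $m$.
\end{cor}

All of these results rest on the following refinement of van der Geer's bound, which is the case of the ordinary stratum.

\begin{thm}[Section \ref{secEObound}]\label{thmEO}
Let $EO_\psi\subset\calA_g$ be an Ekedahl-Oort stratum of $p$-rank $f$. A complete subvariety of $\calA_g$ whose generic point lies in $EO_\psi$ has dimension at most $\dim EO_\psi-f$.
\end{thm}

Let us sketch the proofs. Van der Geer's argument uses the vanishing of the top Chern class of the Hodge bundle. Following Ekedahl and van der Geer \cite{EG}, we equip the Hodge bundle with a flag that is stable under Verschiebung. Every step of this flag defines a quotient of the abelian scheme, and we apply van der Geer's relation to the duals of all these quotients. This gives $g$ relations. We show that they kill the Schubert classes of positive $p$-rank, and Theorem \ref{thmEO} follows. To deduce Theorem \ref{thmmain} we move a complete subvariety by an isogeny into a central stream, enlarge it there by $f$ dimensions, and move it back. This step is a version, for generic points, of Oort's almost product structure \cite{Oort04}.

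\section{Notation}\label{secnot}

\subsection{Moduli spaces}\label{secmoduli}

Choose an integer $N\geq3$ prime to $p$. The quasi-projective $k$-scheme $\calA_{g,d}$ classifies triples $(A,\lambda,\eta)$, with $\lambda$ a polarization of degree $d^2$ and $\eta$ a full level-$N$-structure. We impose no condition on the Weil pairing of $\eta$, so that level structures can be carried along $p$-power isogenies. This only replaces the usual spaces by disjoint unions of copies of them.

The space $\calA_I$ classifies chains $A_0\to A_1\to\cdots\to A_g$ of isogenies of degree $p$, together with a level structure on $A_0$ and principal polarizations $\lambda_0$, $\lambda_g$ such that $\lambda_g$ pulls back to $p\lambda_0$. It maps properly to $\calA_g$ by remembering $A_0$.

For $m\geq0$ let $\calI_{m,d}$ classify isogenies $\varphi:B\to A$ from a point of $\calA_g$ to a point of $\calA_{g,d}$ which respect the level structures and satisfy $\varphi^*\lambda_A=p^m\lambda_B$. Thus $\calI_m=\calI_{m,1}$. Such an isogeny is determined by $B$ and $\ker\varphi\subset B[p^m]$. It is also determined by $A$ and $\ker(p^m\varphi^{-1})\subset A[p^m]$. The conditions on these subgroup schemes are closed, so both projections
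\begin{equation}\label{eqcorr}
\calA_g\xleftarrow{\ q_1\ }\calI_{m,d}\xrightarrow{\ q_2\ }\calA_{g,d}
\end{equation}
are proper.

\subsection{The $p$-rank}

We use two results of Oort \cite[Theorem 1.1 and Lemma 1.6]{Oort74}. First, $\calA_{g,d}^{(0)}$ is complete. Hence so is $\calM^{(0)}$ for any $\calM$ which is proper over $\calA_{g,d}$. Second, on a variety carrying an abelian scheme, the locus where the $p$-rank is less than its generic value is empty or of pure codimension $1$. Applying this repeatedly to components through a fixed point of $p$-rank $0$ gives the following.

\begin{lem}\label{lempurity}
Let $Z\subset\calA_{g,d}$ be a subvariety of generic $p$-rank $f$ with $Z^{(0)}\neq\emptyset$. Then $\dim Z^{(0)}\geq\dim Z-f$.
\end{lem}

\subsection{Morphisms which are local at $p$}\label{secexamples}

Consider a Siegel moduli space with parahoric level structure, as in \cite{GH}. Send a chain of isogenies to one of its members, with its polarization. The other members are quotients of this one by subgroup schemes of its $p$-torsion. The conditions on these subgroup schemes are closed and involve only the quasi-polarized $p$-divisible group. So this morphism is local at $p$. For $\calA_I$ the fibers are homeomorphic to varieties of flags stable under Frobenius and Verschiebung, see \cite[Section 7]{Hartwig}.

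The same reasoning applies to $q_1$ and $q_2$. It also applies to any closed subset of these spaces that is defined by a condition on the diagram of quasi-polarized $p$-divisible groups, such as the closure of a Kottwitz-Rapoport stratum.

\subsection{The Weyl group}\label{secweyl}

Write $\bar\imath=2g+1-i$. Let $W=W_g$ be the group of permutations $v$ of $\{1,\ldots,2g\}$ with $v(\bar\imath)=\overline{v(i)}$. It is the Weyl group of $\mathrm{Sp}_{2g}$, with length function $\ell$ and Bruhat order $\leq$. The length $\ell(v)$ is the number of pairs $i<j$ with $v(i)>v(j)$, where $(i,j)$ and $(\bar\jmath,\bar\imath)$ are counted as one pair. If a reflection $t$ exchanges $i<j$, then $vt<v$ if and only if $v(i)>v(j)$.

Two full symplectic flags $E_\bullet$, $D_\bullet$ are in \emph{relative position} $v$ if
\begin{equation*}
v(i)=\min\{j\mid E_i\subset E_{i-1}+D_j\}\qquad\text{for all }i.
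\end{equation*}
We put
\begin{equation*}
W^\flat=\{v\in W\mid v(i)\leq g+i\text{ for }1\leq i\leq g\},\qquad r(v)=\#\{i\leq g\mid v(i)=g+i\}.
\end{equation*}
The set $W^\flat$ corresponds to the closed conditions $E_i\subset D_{g+i}$. Hence $u\leq v\in W^\flat$ implies $u\in W^\flat$.

\subsection{Conventions}

Varieties and subvarieties are reduced and irreducible. A \emph{geometric point} $x$ of $\calA_{g,d}$ has values in an algebraically closed field $K\supset k$. We write $X(x)$ for its quasi-polarized $p$-divisible group and $\overline x$ for the closure of its image. We write $\delta(x)=\dim\overline x$; this is the transcendence degree of the residue field of $x$ over $k$. Chern classes are taken in \'etale cohomology with coefficients in $\QQ_l$, for a prime $l\neq p$. We ignore Tate twists and give $H^{2i}$ the degree $i$.

\section{The EO stratification}

\subsection{Final filtrations}\label{secfinal}

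Let $A\to S$ be a principally polarized abelian scheme over a $k$-scheme. Its de Rham cohomology $\HH=H^1_{DR}(A/S)$ is a symplectic bundle, and the Hodge bundle $E=\omega_A\subset\HH$ is Lagrangian. Verschiebung induces a surjection $V:\HH\to E^{(p)}$ with Lagrangian kernel.

Let $0=E_0\subset E_1\subset\cdots\subset E_g=E$ be a full flag of subbundles. As in \cite[Section 2]{Geer} we obtain two symplectic flags in $\HH$ by setting
\begin{equation*}
E_{2g-i}=E_i^\perp,\qquad D_{g+i}=V^{-1}(E_i^{(p)}),\qquad D_{g-i}=D_{g+i}^\perp\qquad(0\leq i\leq g).
\end{equation*}
Put $x_i=c_1(E_i/E_{i-1})$ and $y_i=c_1(D_i/D_{i-1})$. Then $x_{\bar\imath}=-x_i$, $y_{\bar\imath}=-y_i$ and
\begin{equation}\label{eqtwist}
y_{g+i}=p\,x_i\qquad(1\leq i\leq g).
\end{equation}

The Ekedahl-Oort (EO) strata of $\calA_g$ are the loci where $A[p]$ is geometrically constant. They are indexed by the maps $\psi:\{0,\ldots,2g\}\to\{0,\ldots,g\}$ with $\psi(0)=0$ and $\psi(i)-\psi(i-1)\in\{0,1\}$ for all $i$, and with $\psi(2g-i)=g-i+\psi(i)$ for $i\leq g$. The following facts can be found in \cite{Oort01}, \cite[Section 2]{Geer} and \cite[Propositions 2.3--2.5]{GY}.

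\begin{prop}\label{propEO}
\begin{enumerate}
\item\label{EOdim} $EO_\psi$ is equi-dimensional of dimension $\sum_{i=1}^g\psi(i)$. Its $p$-rank is $\#\{1\leq i\leq g\mid\psi(i)=i\}$.
\item\label{EOssp} The closure of each irreducible component of $EO_\psi$ contains a superspecial point.
\item\label{EOflag} At every geometric point of $EO_\psi$ there is a flag $E_\bullet$ with $V(E_i)=E_{\psi(i)}^{(p)}$ for $0\leq i\leq2g$. It is called a \emph{final filtration}.
\end{enumerate}
\end{prop}

\begin{lem}\label{lemfinal}
Let $w$ be the relative position of $E_\bullet$ and $D_\bullet$ for a final filtration. Then $w\in W^\flat$, $\ell(w)=\dim EO_\psi$, and $r(w)$ is the $p$-rank of $EO_\psi$.
\end{lem}

\begin{proof}
Call $i$ a jump if $\psi(i)>\psi(i-1)$. We have $E_i+D_g=D_{g+\psi(i)}$ for all $i$. Hence $w(i)=g+\psi(i)$ at the jumps and $w(i)\leq g$ elsewhere. This gives the first and the last assertion.

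By symmetry $w$ is also increasing on the non-jumps. So $\ell(w)$ counts the pairs of jumps $j\leq j'$ with $j+j'\leq2g$. A jump $j\leq g$ is the first entry of $\psi(2g-j)-\psi(j-1)=g+1-j$ such pairs. Summing over $j$ gives $\sum_{i\leq g}\psi(i)$.
\end{proof}

\subsection{Central streams}

Let $\xi$ be a symmetric Newton polygon of height $2g$. The minimal $p$-divisible group over $k$ with this Newton polygon has a principal quasi-polarization $\mu$, unique up to isomorphism. We denote the resulting pair by $\XX_\xi$.

\begin{prop}\label{propstream}
Let $K\supset k$ be algebraically closed.
\begin{enumerate}
\item\label{streamEO} There is an EO stratum $\calZ_\xi$, the \emph{central stream}, such that $b\in\calA_g(K)$ lies in $\calZ_\xi$ if and only if $X(b)\simeq\XX_\xi\otimes K$.
\item\label{streamisog} Let $(X,\lambda)$ be a quasi-polarized $p$-divisible group over $K$ with Newton polygon $\xi$. There is an isogeny $\rho:\XX_\xi\otimes K\to X$ with $\rho^*\lambda=p^m\mu$ for some $m\geq0$.
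\item\label{rigid} Let $X_1,X_2$ be $p$-divisible groups over $K$ and let $K'\supset K$ be algebraically closed. Every homomorphism $X_1\otimes K'\to X_2\otimes K'$ is defined over $K$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2) see \cite[Theorem 1.2]{Oort05} and \cite[Section 3]{Oort04}. Part (3) holds for isocrystals by the Dieudonn\'e-Manin classification, and integrality can be checked over the Witt ring of $K'$.
\end{proof}

\section{Chern classes of abelian schemes}

In this section $S$ is a smooth projective variety over $k$. We write $[\,\cdot\,]_g$ for the part of degree $g$ of a cohomology class or a power series.

\begin{lem}\label{lemGRR}
Let $h:B\to S$ be a projective abelian scheme of relative dimension $g$. Then $c(H^1_{DR}(B/S))=1$ and $[c(\omega_B)^{-1}]_g=0$.
\end{lem}

\begin{proof}
Put $Q=R^1h_*\calO_B$. The Hodge filtration on $H=H^1_{DR}(B/S)$ has graded pieces $\omega_B$ and $Q$. The conjugate filtration has graded pieces $Q^{(p)}$ and $\omega_B^{(p)}$. Hence $\ch_j(H)=p^j\ch_j(H)$ for all $j$. So $c(H)=1$ and $c(\omega_B)^{-1}=c(Q)$.

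The vanishing of $c_g(Q)$ is van der Geer's argument \cite[Proposition 1.2]{Geer}. We have $R^jh_*\calO_B=\bigwedge^jQ$, and the relative tangent bundle is $h^*\omega_B^\vee$. So the Grothendieck-Riemann-Roch theorem gives
\begin{equation*}
c_g(Q^\vee)\Td(Q^\vee)^{-1}=\sum_j(-1)^j\ch(\textstyle\bigwedge^jQ)=h_*h^*\Td(\omega_B^\vee)=0.\qedhere
\end{equation*}
\end{proof}

The next lemma is a special case of the well-known exact sequence for the quotient by a foliation, compare \cite{Ekedahl}.

\begin{lem}\label{lemquot}
Let $A\to S$ be a projective abelian scheme. Let $E'\subset E=\omega_A$ be a subbundle with $V(E')\subset E'^{(p)}$. Then there are an isogeny $A\to B$ and an exact sequence
\begin{equation*}
0\to(E/E')^{(p)}\to\omega_B\to E'\to0.
\end{equation*}
\end{lem}

\begin{proof}
The map $V:E\to E^{(p)}$ is dual to the $p$-th power map of $\Lie A$. Hence the annihilator of $E'$ is a restricted Lie subalgebra. By \cite[Exp.~VII$_{\mathrm A}$]{SGA3} it belongs to a finite flat subgroup scheme $G\subset A$ of height at most $1$ and of order $p^{g-i}$, where $i$ is the rank of $E'$. Put $B=A/G$.

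Let $\fm$ and $\fa$ be the ideals of the zero section and of $G$ in $A$. As $A\to B$ is flat, we have $\omega_B=\fa/\fm\fa$. The natural map $\fa/\fm\fa\to\fm/\fm^2=E$ has image $E'$. The map $t\mapsto t^p$ sends $\fm$ to $\fa$ and $\fm^2+\fa$ to $\fm\fa$. It therefore induces a map $(E/E')^{(p)}\to\fa/\fm\fa$.

Locally we can choose coordinates $t_1,\ldots,t_g$ along the zero section with $t_1,\ldots,t_i\in\fa$. Comparing orders shows that $\fa=(t_1,\ldots,t_i,t_{i+1}^p,\ldots,t_g^p)$. These $g$ generators form a basis of $\omega_B$, and the exactness follows.
\end{proof}

For $1\leq i\leq g$ we define a homogeneous polynomial of degree $g$ by
\begin{equation}\label{eqtheta}
\theta_i=\left[\frac{\prod_{j<g+i}(1+y_j)}{\prod_{j\leq i}(1+x_j)}\right]_g .
\end{equation}

\begin{prop}\label{proptheta}
Let $A\to S$ be principally polarized, with a flag $E_\bullet$ as in Section \ref{secfinal}. Assume that $V(E_i)\subset E_i^{(p)}$ for all $i\leq g$. Then $\theta_1=\cdots=\theta_g=0$ in $H^*(S)$.
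\end{prop}

\begin{proof}
For $0\leq i\leq g$ let $B_i$ be the quotient of $A$ attached to $E_i$ by Lemma \ref{lemquot}. Then
\begin{equation*}
\sigma_i:=c(\omega_{B_i})^{-1}=\prod_{j\leq i}(1+x_j)^{-1}\prod_{i<j\leq g}(1+px_j)^{-1},
\end{equation*}
and $[\sigma_i]_g=0$ by Lemma \ref{lemGRR}. The same lemma gives $\prod_{j=1}^{2g}(1+y_j)=c(\HH)=1$. Using \eqref{eqtwist} we see that the fraction in \eqref{eqtheta} equals
\begin{equation*}
\tau_i=\prod_{j\leq i}(1+x_j)^{-1}\prod_{i\leq j\leq g}(1+px_j)^{-1}.
\end{equation*}
Now $\sigma_{i-1}=(1+x_i)\tau_i$ and $\sigma_i=(1+px_i)\tau_i$. Hence $(p-1)\tau_i=p\sigma_{i-1}-\sigma_i$, and it remains to take the parts of degree $g$.
\end{proof}

\section{Schubert varieties}\label{secschubert}

\subsection{Equivariant cohomology}

Let $\mathbf T\subset\mathbf B\subset\mathrm{Sp}_{2g}$ be a maximal torus and a Borel subgroup, and let $D_\bullet$ be the flag fixed by $\mathbf B$. For $w\in W$ let $\Omega_w$ be the Schubert variety of symplectic flags $E_\bullet$ in relative position $\leq w$ to $D_\bullet$. Put
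\begin{equation*}
R_w=H^*_{\mathbf B}(\Omega_w)=H^*_{\mathbf T}(\Omega_w),\qquad\Lambda=\QQ_l[y_1,\ldots,y_g].
\end{equation*}
The two flags define classes $x_i,y_i\in R_w$ as before. For a polynomial $P$ in these variables and $v\in W$, let $P(v)\in\Lambda$ be the result of substituting $y_{v(i)}$ for $x_i$. This is the restriction of $P$ to the fixed point $v$.

We recall some standard facts, see \cite{KK} and \cite{AF}. They rest on the Bruhat decomposition and hold in any characteristic.

\begin{prop}\label{propequiv}
\begin{enumerate}
\item\label{free} $R_w$ is a free graded $\Lambda$-module with one generator of degree $\ell(v)$ for each $v\leq w$.
\item\label{schub} For each $v\in W$ there is a homogeneous polynomial $\fS_v(x,y)$ of degree $\ell(v)$ such that $\fS_v(v)\neq0$ and $\fS_v(u)=0$ unless $u\geq v$.
\end{enumerate}
\end{prop}

\subsection{A basis adapted to the $p$-rank}

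We replace some of the $\fS_v$ by multiples of the $\theta_i$.

\begin{lem}\label{lembasis}
Let $w\in W^\flat$. There are homogeneous polynomials $\beta_v$ of degree $\ell(v)$, for $v\leq w$, with the following properties.
\begin{enumerate}
\item\label{divis} If $r(v)>0$, then $\beta_v$ is divisible by one of the $\theta_i$.
\item\label{isbasis} The $\beta_v$ form a $\Lambda$-basis of $R_w$.
\item\label{chevalley} For all $j$, the element $(x_j-y_{v(j)})\beta_v$ of $R_w$ is a $\QQ_l$-linear combination of the $\beta_u$ with $\ell(u)=\ell(v)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i\leq g$ and let $u\in W^\flat$. The values $u(1),\ldots,u(i-1)$ are less than $g+i$. So after substituting $u$ into \eqref{eqtheta}, the first $i-1$ factors of the denominator cancel. If $u(i)<g+i$ the last one cancels as well. We are then left with $g-1$ linear factors, and $\theta_i(u)=0$. If $u(i)=g+i$ we get
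\begin{equation*}
\theta_i(u)=\prod_{\substack{j<g+i\\ j\notin\{u(1),\ldots,u(i-1)\}}}(y_j-y_{g+i})\neq0 .
\end{equation*}

In the second case define $u'\in W_{g-1}$ by deleting the positions $i,\bar\imath$ and their values, and renumbering in order. We claim that
\begin{equation}\label{eqlength}
\ell(u)=g+\ell(u').
\end{equation}
The inversions of $u$ involving neither $i$ nor $\bar\imath$ are those of $u'$. Each of the others has a unique representative involving $i$. There is no inversion $(j,i)$ with $j<i$, because $u\in W^\flat$. The number of inversions $(i,j)$ with $j>i$ is $(g+i-1)-(i-1)=g$. This proves \eqref{eqlength}.

If $r(v)=0$ put $\beta_v=\fS_v$. Otherwise choose $i\leq g$ with $v(i)=g+i$ and put $\beta_v=\theta_i\,\fS_{v'}$. Here $\fS_{v'}$ is evaluated in the variables $x_j$ with $j\neq i,\bar\imath$ and $y_j$ with $j\neq g+i,\overline{g+i}$. By \eqref{eqlength} the degree of $\beta_v$ is $\ell(v)$. If $u\leq w$ and $\beta_v(u)\neq0$, then $u(i)=g+i$ and $u'\geq v'$. So in both cases we have
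\begin{equation}\label{eqtriang}
\beta_v(v)\neq0,\qquad\beta_v(u)=0\quad\text{for all }u\leq w\text{ with }u\neq v\text{ and }\ell(u)\leq\ell(v).
\end{equation}

It follows that the $\beta_v$ are linearly independent over $\Lambda$. By Proposition \ref{propequiv}(\ref{free}) their span has the same Hilbert series as $R_w$, which gives (\ref{isbasis}).

Finally write $(x_j-y_{v(j)})\beta_v=\sum_ua_u\beta_u$ with homogeneous $a_u\in\Lambda$. The left hand side vanishes at every $u\leq w$ with $\ell(u)\leq\ell(v)$. By \eqref{eqtriang} and induction on $\ell(u)$ we get $a_u=0$ for these $u$. Comparing degrees gives (\ref{chevalley}).
\end{proof}

\subsection{The function $r$ and the Bruhat order}

\begin{lem}\label{lemcover}
Let $v\leq w\in W^\flat$. Then $\ell(v)-r(v)\leq\ell(w)-r(w)$.
\end{lem}

\begin{proof}
The Bruhat order is graded, so we may assume that $v=wt$ for a reflection $t$ and that $\ell(v)=\ell(w)-1$. We have to exclude $r(v)\leq r(w)-2$. In that case $t$ moves two positions $i<j\leq g$, and the values there are $a=w(i)=g+i$ and $b=w(j)=g+j$. Note that $\bar b<\bar a<a<b$.

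If $t=(i\,j)(\bar\imath\,\bar\jmath)$, then $wt>w$, which is absurd. So $t=(i\,\bar\jmath)(j\,\bar\imath)$. Multiply $w$ on the right successively by $(i\,\bar\imath)$, by $(j\,\bar\jmath)$ and by $(i\,j)(\bar\imath\,\bar\jmath)$. The values at the positions $i,j,\bar\jmath,\bar\imath$ change as follows:
\begin{equation*}
(a,b,\bar b,\bar a)\to(\bar a,b,\bar b,a)\to(\bar a,\bar b,b,a)\to(\bar b,\bar a,a,b).
\end{equation*}
Each step decreases the length, and the result is $wt$. Hence $\ell(v)\leq\ell(w)-3$, a contradiction.
\end{proof}

\section{Complete subvarieties and EO strata}\label{secEObound}

\begin{proof}[Proof of Theorem \ref{thmEO}]
Let $Y\subset\calA_g$ be complete of dimension $n$, with generic point in $EO_\psi$. Choose a final filtration at a geometric generic point of $Y$, with values in an algebraic closure of $k(Y)$. It defines a point of the bundle of full flags in $E$. The closure of this point is projective and generically finite over $Y$. By \cite{deJong} it has an alteration $S$ which is smooth and projective.

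On $S$ we now have a flag $E_\bullet$. It satisfies $V(E_i)\subset E_i^{(p)}$ for $i\leq g$, as this holds generically. Let $w$ be the generic relative position of $E_\bullet$ and $D_\bullet$. By Lemma \ref{lemfinal} we have $w\in W^\flat$, $\ell(w)=\dim EO_\psi$ and $r(w)=f$. The two flags define a morphism $S\to[\mathbf B\backslash\Omega_w]$. It induces a homomorphism $R_w\to H^*(S)$ which respects the classes $x_i$ and $y_i$.

Let $\Sigma\subset H^*(S)$ be the $\QQ_l$-span of the images of the $\beta_v$, $v\leq w$. We claim that $\Sigma$ contains every polynomial in the $x_i$. The argument is that of the Pieri formula in \cite{EG}. By Lemma \ref{lembasis}(\ref{chevalley}) and \eqref{eqtwist} we have
\begin{equation*}
(y_{g+j}-p\,y_{v(j)})\,\beta_v\in\Sigma\qquad(1\leq j\leq g).
\end{equation*}
In the basis $y_{g+1},\ldots,y_{2g}$, these $g$ linear forms have the matrix $1-pP$ for a signed permutation matrix $P$. This matrix is invertible, because the eigenvalues of $P$ are roots of unity. Hence $\Sigma$ is stable under multiplication by all $y_j$, and then by all $x_j$. It also contains $1$, and the claim follows.

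By Proposition \ref{proptheta} and Lemma \ref{lembasis}(\ref{divis}), the class $\beta_v$ vanishes on $S$ whenever $r(v)>0$. By Lemma \ref{lemcover} the remaining $\beta_v$ have degree at most $\ell(w)-f$. So $\Sigma$ is zero in all degrees greater than $\ell(w)-f$.

On the other hand $\det E$ is ample on $\calA_g$ by \cite{MB}, and $S\to Y$ is generically finite. Hence $(x_1+\cdots+x_g)^n$ is a nonzero element of $\Sigma$. We conclude that $n\leq\ell(w)-f$.
\end{proof}

\section{Isogenies and central streams}

We now pass from central streams to arbitrary geometric points. Let $x=(A,\lambda,\eta)\in\calA_{g,d}(K)$ be a geometric point with Newton polygon $\xi$.

\begin{lem}\label{lemtostream}
There are $m\geq0$ and an isogeny $\varphi\in\calI_{m,d}(K)$ from a point $b\in\calZ_\xi(K)$ to $x$.
\end{lem}

\begin{proof}
Let $\rho$ and $m$ be as in Proposition \ref{propstream}(\ref{streamisog}). There is a $p$-power isogeny $\varphi:B\to A$ which induces $\rho$ on $p$-divisible groups. Then $\lambda_B=p^{-m}\varphi^*\lambda$ is a polarization of $p$-power degree which induces $\mu$. So it is principal. Give $B$ the level structure induced by $\eta$.
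\end{proof}

\begin{prop}\label{proptransport}
Let $\varphi$ and $b$ be as in Lemma \ref{lemtostream}, and let $C\subset\calZ_\xi$ be a subvariety. There are an algebraically closed field $K'\supset K$ and an isogeny $\varphi'\in\calI_{m,d}(K')$ from a geometric generic point $b'$ of $C$ to a point $x'$, such that
\begin{equation*}
X(x')\simeq X(x)\otimes K'\qquad\text{and}\qquad\delta(x')\geq\delta(x)-\delta(b)+\dim C.
\end{equation*}
\end{prop}

\begin{proof}
Let $K_0\subset K$ be the algebraic closure of the residue field of $b$. Choose an isomorphism $\iota:\XX_\xi\otimes K\to X(b)$ which is defined over $K_0$, and let $\Gamma$ be the kernel of $\varphi\circ\iota$. It is a $K$-valued point of the $k$-scheme of subgroup schemes of $\XX_\xi[p^m]$. Let $K_1\subset K$ be the residue field of this point and $s$ its transcendence degree over $k$. The point $x$ is the quotient of $b$ by $\iota(\Gamma)$. So it is defined over the algebraic closure of $K_0K_1$, and
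\begin{equation}\label{eqdelta}
\delta(x)\leq\delta(b)+s.
\end{equation}

Choose $K'$ and a geometric generic point $b'=(B',\lambda_{B'},\eta')\in C(K')$ whose residue field is algebraically disjoint from $K$ over $k$. Choose an isomorphism $\iota':\XX_\xi\otimes K'\to X(b')$, and let $\varphi':B'\to A'$ be the quotient by $\iota'(\Gamma)$. The quasi-polarization $p^m\mu$ descends along the quotient by $\Gamma$. Hence $p^m\lambda_{B'}$ descends to a polarization of degree $d^2$ on $A'$. Together with the image of $\eta'$ this defines a point $x'$, and $X(x')\simeq X(x)\otimes K'$.

Let $L\subset K'$ be the algebraic closure of the residue field of $x'$. By Proposition \ref{propstream}(\ref{rigid}) the isogeny $\rho'=\varphi'\circ\iota'$ from $\XX_\xi$ to $A'[p^\infty]$ is defined over $L$. Therefore its kernel $\Gamma$ is defined over $L$, which means that $K_1\subset L$. The kernel of $p^m\rho'^{-1}$ is defined over $L$ as well, and $B'$ is the quotient of $A'$ by this kernel. So $L$ also contains the residue field of $b'$. We get $\delta(x')\geq s+\dim C$, and we conclude by \eqref{eqdelta}.
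\end{proof}

\begin{cor}\label{corenlarge}
Assume that $\overline x$ is complete and that $x$ has $p$-rank $f$. Then there is a point $x'$ over an algebraically closed field $K'\supset K$ such that $X(x')\simeq X(x)\otimes K'$, $\delta(x')\geq\delta(x)+f$, and $\overline{x'}$ contains a point of $p$-rank $0$.
\end{cor}

\begin{proof}
Let $b$ be as in Lemma \ref{lemtostream}. The projections in \eqref{eqcorr} are proper, so $\overline b\subset q_1(q_2^{-1}(\overline x))$ is complete. The central stream $\calZ_\xi$ is an EO stratum of $p$-rank $f$. Hence Theorem \ref{thmEO} gives $\delta(b)\leq\dim\calZ_\xi-f$. Apply Proposition \ref{proptransport} to an irreducible component $C$ of $\calZ_\xi$. This gives the first two assertions.

The closure of $\varphi'$ in $\calI_{m,d}$ maps onto $\overline C$ and into $\overline{x'}$. By Proposition \ref{propEO}(\ref{EOssp}) there is a point of $p$-rank $0$ in $\overline C$. As the $p$-rank is invariant under isogeny, the same holds for $\overline{x'}$.
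\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

Let $x$ be a geometric generic point of the complete variety $\pi(Y)$ and put $e=\dim\pi^{-1}(x)$. Then
\begin{equation*}
\dim Y\leq\delta(x)+e.
\end{equation*}
Let $x'$ be as in Corollary \ref{corenlarge} and put $Z=\overline{x'}$. As $\pi$ is local at $p$, the fiber over $x'$ has dimension $e$. As $\pi$ is proper, all fibers over $Z$ then have dimension at least $e$.

The generic $p$-rank of $Z$ is $f$, and $\dim Z\geq\delta(x)+f$. Hence
\begin{equation*}
\dim\calM^{(f)}\geq\dim Z+e\geq\dim Y+f.
\end{equation*}
Moreover $Z^{(0)}$ is nonempty, so Lemma \ref{lempurity} gives
\begin{equation*}
\dim\calM^{(0)}\geq\dim Z^{(0)}+e\geq\dim Z-f+e\geq\dim Y.
\end{equation*}
The last assertion of the theorem follows because $\calM^{(0)}$ is complete.\qed

\section{The case of Iwahori level structure}\label{seciwahori}

In this section $\pi$ is the projection $\calA_I\to\calA_g$. We prove Theorem \ref{thmiwahori}.

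\subsection{The upper bound}

By \cite[Theorem 0.2(1)]{Hamacher}, which extends the case $f=0$ treated in \cite[Theorem 1.2]{GY}, we have
\begin{equation*}
\dim\calA_I^{(f)}=\floor{(g^2+f)/2}.
\end{equation*}
So part (1) follows from Theorem \ref{thmmain}. The equality $\floor{(g^2-f)/2}=\floor{g^2/2}$ forces $f=0$ if $g$ is even and $f\leq1$ if $g$ is odd. This proves part (2) and the first half of part (3).

It remains to construct, for odd $g$, a complete subvariety of dimension $(g^2-1)/2$ and generic $p$-rank $1$. For $g=1$ an ordinary point will do. From now on $g\geq3$ is odd.

\subsection{A complete divisor in the closure of a central stream}

Let $\xi$ be the Newton polygon with slopes $0$, $1/2$, $1$ of multiplicities $1$, $2g-2$, $1$. The group $\XX_\xi$ has $p$-rank $1$ and $a$-number $g-1$. So $\calZ_\xi$ is the stratum with $\psi(1)=\cdots=\psi(g)=1$, and it has dimension $g$.

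\begin{lem}\label{lemdivisor}
There is a subvariety $C\subset\calZ_\xi$ of dimension $g-1$ whose closure in $\calA_g$ is complete.
\end{lem}

\begin{proof}
We use the minimal compactification of $\calA_g$ and a toroidal compactification with its semi-abelian scheme $G$, see \cite{FC}. On $\calZ_\xi$ the map $V:\omega_G\to\omega_G^{(p)}$ has rank $1$. So it has rank at most $1$ on the toroidal closure of $\calZ_\xi$.

At a boundary point, $V$ is bijective on the cotangent space of the toric part of $G$. Hence at a boundary point of this closure the toric part has dimension $1$, and $V$ vanishes on the cotangent space of the abelian part. The abelian part is therefore superspecial. It follows that the closure of $\calZ_\xi$ in the minimal compactification has only finitely many boundary points.

Let $C_0$ be an irreducible component of $\calZ_\xi$ and $C_0^*$ its closure in the minimal compactification. Choose a hypersurface section of $C_0^*$ which avoids the boundary points and contains no irreducible component of $C_0^*\setminus C_0$. Each of its components is a complete subvariety of $\calA_g$ of dimension $g-1$ and meets $C_0$. Take for $C$ the intersection of one of them with $C_0$.
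\end{proof}

\subsection{The construction}

As $g-1$ is even, the Iwahori moduli space for dimension $g-1$ contains a supersingular subvariety of dimension $(g-1)^2/2$, by \cite[Theorem 1.1]{GY}. Fix an ordinary elliptic curve $\mathcal E$ over $k$, with a level structure. Send a chain $A_0\to\cdots\to A_{g-1}$ in this subvariety to the chain
\begin{equation*}
\mathcal E\times A_0\to\mathcal E^{(p)}\times A_0\to\mathcal E^{(p)}\times A_1\to\cdots\to\mathcal E^{(p)}\times A_{g-1},
\end{equation*}
whose first map is given by the Frobenius of $\mathcal E$. This map to $\calA_I$ is quasi-finite. Let $Y_0$ be the closure of its image, so that $\dim Y_0=(g-1)^2/2$. Let $x$ be a geometric generic point of $\pi(Y_0)$. Its Newton polygon is $\xi$, and
\begin{equation*}
\delta(x)+\dim\pi^{-1}(x)\geq(g-1)^2/2.
\end{equation*}

Let $b=(B,\lambda_B,\eta_B)$ be as in Lemma \ref{lemtostream}. We claim that $\delta(b)=0$. Indeed, $B$ is isogenous to the product of $\mathcal E$ with a power of a supersingular elliptic curve. So $B$ is the quotient of an abelian variety defined over $k$ by a finite subgroup scheme. The prime-to-$p$ part of this subgroup scheme is defined over $k$. So is its $p$-part, by Proposition \ref{propstream}(\ref{rigid}), because $B[p^\infty]$ is defined over $k$. Hence $B$ is defined over $k$, and then so are $\lambda_B$ and $\eta_B$.

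Now apply Proposition \ref{proptransport} to the variety $C$ of Lemma \ref{lemdivisor}. We get a point $x'$ of $p$-rank $1$ with $\delta(x')\geq\delta(x)+g-1$ and $\dim\pi^{-1}(x')=\dim\pi^{-1}(x)$. Its closure lies in $q_2(q_1^{-1}(\overline C))$ and is therefore complete. Some irreducible component $Y$ of $\pi^{-1}(\overline{x'})$ dominates $\overline{x'}$ and satisfies
\begin{equation*}
\dim Y=\delta(x')+\dim\pi^{-1}(x')\geq\frac{(g-1)^2}2+g-1=\frac{g^2-1}2.
\end{equation*}
The variety $Y$ is complete and has generic $p$-rank $1$. By part (1) its dimension is exactly $(g^2-1)/2$. This finishes the proof of Theorem \ref{thmiwahori}.\qed

\begin{remark}
The bound in Theorem \ref{thmiwahori}(1) is thus attained for $f=0$, and for $f=1$ if $g$ is odd. We do not claim that it is attained in the other cases.
\end{remark}

\section{Hecke correspondences}\label{sechecke}

\begin{proof}[Proof of Corollary \ref{corhecke}]
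By Theorem \ref{thmmain}, applied to $q_1$, we only have to study $\dim\calI_m^{(0)}$.

Let $\xi$ be a symmetric Newton polygon whose isocrystal has $t$ simple summands. Its defect for the group $\mathrm{GSp}_{2g}$ is $\df(\xi)=g-\floor{t/2}$. Let $n(\xi)$ be the dimension of its Newton stratum in $\calA_g$, and let $i(\xi)$ be the dimension of the corresponding reduced Rapoport-Zink space. The dimension formulas for these two spaces, see \cite[Theorems 1.1 and 1.2]{Hamacher2} and \cite[Theorem 3.1]{Zhu}, give
\begin{equation*}
n(\xi)+i(\xi)=g(g+1)/2-\df(\xi).
\end{equation*}

The fiber of $q_1$ over a point with Newton polygon $\xi$ maps injectively to this Rapoport-Zink space. If $\xi$ has $p$-rank $0$, every simple summand has height at least $2$, so $t\leq g$. Hence
\begin{equation*}
\dim\calI_m^{(0)}\leq g(g+1)/2-\lceil g/2\rceil=\floor{g^2/2}.
\end{equation*}

For the supersingular polygon we have $t=g$, so $n(\xi)+i(\xi)=\floor{g^2/2}$. Let $b$ be a geometric generic point of a component of dimension $n(\xi)$ of the supersingular locus. Choose a quasi-compact subvariety of dimension $i(\xi)$ in the Rapoport-Zink space of $X(b)$. After multiplication by a fixed power of $p$, its quasi-isogenies become isogenies with a common multiplier $p^m$. For this $m$ we get $\dim q_1^{-1}(b)=i(\xi)$, and hence $\dim\calI_m^{(0)}=\floor{g^2/2}$. Composition with the relative Frobenius defines a morphism $\calI_m\to\calI_{m+1}$ which is injective on geometric points. So the equality persists for all larger $m$.
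\end{proof}

\end{document}
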